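\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Bg}{\mathscr{B}_{\g}}
\newcommand{\Wg}{\mathscr{W}_{\g}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bS}{\mathbf{S}}
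\newcommand{\uP}{\underline{P}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Deformed reflections and Yangians]
{Deformed reflections, Baxter polynomials, and Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Weyl group of a simple Lie algebra acts on a Cartan subalgebra by
reflections. Friesen, Weekes and Wendlandt deformed this to an action of the
braid group on the commutative subalgebra $Y^0$ of the Yangian, and used it to
factorize Baxter polynomials and to identify two cyclicity criteria. In this
article we give short proofs of their two main theorems. We show from the
defining relations that $Y^0$ has generators annihilated by $(\ad e_i)^2$. It
follows that the braid group generators are reflections for the $q$-Cartan
matrix. The braid and Hecke relations, the invariance of the abelian
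$R$-matrix, and Tan's action on rational functions then reduce to identities
between explicit matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $\g$ be a complex simple Lie algebra with Chevalley generators
$\{e_i,h_i,f_i\}_{i\in\I}$, Weyl group $\Wg$ and braid group $\Bg$. The simple
reflection $s_i$ of the Cartan subalgebra $\mathfrak h$ is the restriction of
\begin{equation}\label{tau}
\tau_i=\exp(\ad e_i)\exp(-\ad f_i)\exp(\ad e_i).
\end{equation}
The same formula defines an automorphism of the Yangian $Y=Y_\hbar(\g)$, but
this automorphism does not preserve the commutative subalgebra $Y^0$ deforming
$U(\mathfrak h[t])$. Friesen, Weekes and Wendlandt \cite{FWW} showed that
projecting back to $Y^0$ produces an action of $\Bg$. This action explains the
formulas for extremal weights found by Tan \cite{Tan}, following Chari
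\cite{Ch}, and it settles a conjecture of Gautam and Wendlandt \cite{GW}.

We give simpler proofs of the two main theorems of \cite{FWW}, which are
Theorems \ref{T:1} and \ref{T:2} below. The parallel results for quantum loop
algebras in \cite[\S6]{FWW} are not treated here.

\subsection{The modified braid group action}
The algebra $Y^0$ is generated by the coefficients of series $\xi_j(u)$,
$j\in\I$. The two triangular decompositions of $Y$ give projections
$\Pi,\Pi^{op}:Y\to Y^0$, and the \emph{modified braid group operators} are
\[
\T_i=\Pi\circ\tau_i\big|_{Y^0}.
\]
The remaining notation is recalled in Section \ref{S:Y}.

\begin{theoremintro}[\cite{FWW}]\label{T:1}
\leavevmode
\begin{enumerate}
\item The $\T_i$ are Hopf algebra automorphisms of $Y^0$ and satisfy the braid
relations. The inverse of $\T_i$ is $\Pi^{op}\circ\tau_i|_{Y^0}$.
\item They are determined by
\[
\T_i(\xi_j(u))=\xi_j(u)\prod_{k=0}^{|a_{ij}|-1}
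\xi_i\Big(u-\tfrac{\hbar d_i}{2}(|a_{ij}|-2k)\Big)^{(-1)^{\delta_{ij}}}.
\]
\item They preserve the span $\V$ of the coefficients of the series
$\log\xi_j(u)$. Let $\z\in\mathrm{GL}(\V)$ be the shift $u\mapsto u+\hbar/2$.
Then the operators $H_i=\z^{d_i}\T_i|_\V$ commute with $\z$ and satisfy the
relations of the Hecke algebra of type $\g$, namely the braid relations and
$(H_i-\z^{d_i})(H_i+\z^{-d_i})=0$.
\item The diagonal factor of the universal $R$-matrix satisfies
\[(\T_i\otimes\T_i)(\mathcal R^0(z))=\mathcal R^0(z).\]
\item There is an action of $\Bg$ on $(\C(\!(u^{-1})\!)^\times)^\I$, by group
automorphisms $\T_i^\vee$, for which the map
\[
(\C(\!(u^{-1})\!)^\times)^\I\to\Hom_{Alg}(Y^0,\C),\qquad
\mu\mapsto\Big(\xi_j(u)\mapsto\frac{\mu_j(u+\hbar d_j)}{\mu_j(u)}\Big),
\]
intertwines $\T_i^\vee$ with the transpose of $\T_i$. It restricts on
$(\C(u)^\times)^\I$ to the action of \cite[Prop.~3.1]{Tan}.
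\end{enumerate}
\end{theoremintro}

In \cite{FWW} these assertions have separate proofs. The braid relations are
inherited from the $\tau_i$ by an induction over inversion sets. Part (2) rests
on commutation relations among four families of series $A_i,B_i,C_i,D_i$, quoted
from \cite{GKLO}. Part (4) is deduced from Drinfeld's theorem on the universal
$R$-matrix and from its Gauss decomposition. For Part (5), formal difference
equations are solved and a torus is then adjoined.

We use none of these steps. We check from the defining relations that
$(\ad e_i)^2A_j(u)=0$. On such a series $\tau_i$ equals $1-\ad f_i\,\ad e_i$,
and the Leibniz rule gives both $\T_i$ and its inverse (Proposition
\ref{P:key}). The result is that $\T_i$ acts on the vector $(\log\xi_j(u))_j$
by a reflection matrix $\bS_i$ over $\Z[q^{\pm1}]$. The rest of the theorem
follows from Lemma \ref{L:S}, an elementary statement about these matrices.
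Beyond the defining relations, the only facts about $Y$ that enter are those
needed to define the objects in the statement.

Several ingredients have earlier sources. The idea of computing $\tau_i$ on the
series $A_j(u)$ is taken from \cite{FWW}, and goes back to \cite{We} in simply
laced types. The commutators in Lemma \ref{L:comm} are known from \cite{GKLO}.
We prove them using Levendorskii's logarithmic generators \cite{Le93a}, with
the mode index encoded by a polynomial variable as in \cite{GTL}. The matrices
$\bS_i$ are those of Bouwknegt--Pilch \cite{BP} and Chari \cite{Ch}; their
quadratic relation and self-adjointness are recorded in \cite[\S1.3]{FM}. We
verify their braid relations by Coxeter's reduction to a plane. Our proof of
Part (4) is a version of Squier's unitarity of the Burau representation
\cite{Sq}. A related invariance, for a bicharacter on $\ell$-weights, was
recently proved by Paganelli \cite{Pa}.

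\subsection{Cyclicity criteria and Baxter polynomials}
Let $L(\uP)$ be the finite-dimensional irreducible $Y$-module with Drinfeld
polynomials $\uP=(P_i(u))_{i\in\I}$. Each $w\in\Wg$ determines an extremal
weight space of $L(\uP)$, and with it specialized Baxter polynomials
$\mathcal Q^w_{i,\uP}(u)$; see Section \ref{S:Baxter}. Given a reduced
expression $w=s_{j_1}\cdots s_{j_p}$, set
\begin{equation}\label{wr}
\T^\vee_w=\T^\vee_{j_1}\cdots\T^\vee_{j_p}
\qquad\text{and}\qquad
w_r=s_{j_{r+1}}\cdots s_{j_p}\quad(0\le r\le p).
\end{equation}
We write $w_\circ$ for the longest element of $\Wg$.

\begin{theoremintro}[\cite{FWW}]\label{T:2}
For each $i\in\I$,
\[
\mathcal Q^w_{i,\uP}(u)=\prod_{r:\,j_r=i}\T^\vee_{w_r}(\uP)_i,
\]
and every factor is a monic polynomial. The case $w=w_\circ$ implies that the
sufficient conditions of \cite{Tan} and \cite{GW} for
$L(\uP)\otimes L(\underline Q)$ to be cyclic are equivalent.
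\end{theoremintro}

We deduce this from Proposition \ref{P:key} in Sections \ref{ss:ext} and
\ref{S:Baxter}. The deduction follows the outline of \cite[\S\S4.3, 5.3]{FWW},
but treats one simple reflection at a time.

\section{Yangians}\label{S:Y}

\subsection{The Lie algebra $\g$}
Let $(a_{ij})_{i,j\in\I}$ be the Cartan matrix of $\g$, let $\alpha_i$ be the
simple roots, and let $d_i\in\{1,2,3\}$ be the minimal integers with
$d_ia_{ij}=d_ja_{ji}$. The \emph{braid relation} for $i\ne j$ equates the two
alternating words in $i,j$ of length $2,3,4$ or $6$, according as $a_{ij}a_{ji}$
is $0,1,2$ or $3$. These relations define $\Bg$.

Let $q$ be an indeterminate, $q_i=q^{d_i}$ and $[n]_q=(q^n-q^{-n})/(q-q^{-1})$.
We normalize the $q$-Cartan matrix $\bC=(C_{ij})$ by
\begin{equation}\label{C}
C_{ij}=q_i^{-1}[a_{ij}]_{q_i}
=-(-1)^{\delta_{ij}}\sum_{k=0}^{|a_{ij}|-1}q_i^{2k-|a_{ij}|}.
\end{equation}
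It is symmetrized by $\bD=\mathrm{diag}(q_i^2-1)$:
\begin{equation}\label{B}
\bB:=\bD\bC=\big(q^{d_ia_{ij}}-q^{-d_ia_{ij}}\big)_{i,j\in\I}=\bC^\tr\bD.
\end{equation}

Fix $\hbar\in\C^\times$, and let $q$ act on series in $u^{-1}$ as the shift
$e^{\hbar\partial_u/2}:F(u)\mapsto F(u+\hbar/2)$. A rational function of $q$
which is regular at $q=1$ then acts as a power series in $\partial_u$. This
applies to the entries of $\bC^{-1}$, because $\bC|_{q=1}$ is the Cartan matrix.

\subsection{The Yangian $Y$}
\begin{definition}
The Yangian $Y=Y_\hbar(\g)$ is the $\C$-algebra with generators
$\xi_{i,r},x^\pm_{i,r}$, for $i\in\I$ and $r\ge0$, subject to the Serre
relations and to
\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\qquad [\xi_{i,0},x^\pm_{j,s}]=\pm d_ia_{ij}x^\pm_{j,s},
\label{Y1}\\
[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]
=\pm\tfrac{\hbar d_ia_{ij}}2(\xi_{i,r}x^\pm_{j,s}+x^\pm_{j,s}\xi_{i,r}),
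\label{Y2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]
=\pm\tfrac{\hbar d_ia_{ij}}2(x^\pm_{i,r}x^\pm_{j,s}+x^\pm_{j,s}x^\pm_{i,r}),
\label{Y3}\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s}.\label{Y4}
\end{gather}
\end{definition}

We view $\g$ inside $Y$ by $e_i=d_i^{-1/2}x^+_{i,0}$ and
$f_i=d_i^{-1/2}x^-_{i,0}$. Its adjoint action is integrable, so \eqref{tau}
defines an algebra automorphism of $Y$. Let $N_i^\pm$ be the span of the
$x^\pm_{i,r}$, $r\geq0$, and let $N^\pm=\sum_iN_i^\pm$. By the
Poincar\'e--Birkhoff--Witt theorem \cite{Le93b}, the $\xi_{i,r}$ generate a
polynomial algebra $Y^0$ freely, and
\[
Y=Y^0\oplus(N^-Y+YN^+)=Y^0\oplus(N^+Y+YN^-).
\]
The projections onto $Y^0$ in these two decompositions are $\Pi$ and
$\Pi^{op}$, respectively.

\subsection{Alternate generators}
Set $\xi_j(u)=1+\hbar\sum_{r\ge0}\xi_{j,r}u^{-r-1}$ and
\[
t_j(u)=\log\xi_j(u)=\hbar\sum_{r\ge0}t_{j,r}u^{-r-1}.
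\]
The $t_{j,r}$ also generate $Y^0$ freely, and they form a basis of $\V$. Since
$\bC$ is invertible, there are unique series $a_k(u)\in u^{-1}Y^0[\![u^{-1}]\!]$
with
\begin{equation}\label{ta}
t_j(u)=-\sum_{k\in\I}C_{kj}\,a_k(u)\qquad(j\in\I).
\end{equation}
The series $A_k(u)=\exp a_k(u)$ are those of \cite{GKLO}. By \eqref{ta}, their
coefficients generate $Y^0$.

\begin{lemma}\label{L:comm}
Fix $i\in\I$ and put $x(u)=\hbar d_i^{1/2}\sum_{r\ge0}x^+_{i,r}u^{-r-1}$. Then:
\begin{enumerate}
\item $[x(u),f_i]=\xi_i(u)-1$ and $[e_i,x(u)]=-x(u)^2$.
\item $[e_i,A_j(u)]=\delta_{ij}A_i(u)x(u)=\delta_{ij}\,x(u+\hbar d_i)A_i(u)$.
\item $N_i^+Y^0=Y^0N_i^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first identity in (1) is \eqref{Y4}. Summing \eqref{Y3} with $j=i$ over
$r+s=n-1$ gives $[x^+_{i,n},x^+_{i,0}]=\hbar d_i\sum_{r+s=n-1}x^+_{i,r}x^+_{i,s}$,
which is the second.

Define a linear map $X:\C[\zeta]\to N_i^+$ by
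$X(\zeta^n)=d_i^{-1/2}x^+_{i,n}$, and apply it coefficientwise to series
$F\in\C[\zeta](\!(u^{-1})\!)$. Thus $e_i=X(1)$ and
$x(u)=X\big(\frac{\hbar d_i}{u-\zeta}\big)$. Put $b=\hbar d_ia_{ij}/2$.
Multiply the relation \eqref{Y2} between $\xi_{j,r}$ and $x^+_{i,n}$ by
$\hbar u^{-r-1}$, sum over $r$, and use \eqref{Y1}. This gives
\[
\xi_j(u)\,X\big((u-\zeta-b)F\big)=X\big((u-\zeta+b)F\big)\,\xi_j(u)
\]
for $F=\zeta^n$, and hence for all $F$. In other words, conjugation by
$\xi_j(u)$ multiplies $F$ by $\frac{u-\zeta+b}{u-\zeta-b}$, so $\ad t_j(u)$
multiplies $F$ by the logarithm of this series. Now
\[
\log\frac{u-\zeta+b}{u-\zeta-b}=C_{ij}\,L(u),\qquad\text{where}\quad
L(u)=\log\Big(1+\frac{\hbar d_i}{u-\zeta}\Big).
\]
Indeed, both sides vanish at $u=\infty$, and by \eqref{B} both have derivative
$(q^{d_ia_{ij}}-q^{-d_ia_{ij}})(u-\zeta)^{-1}$. So
$[t_j(u),X(F)]=C_{ij}\,X(FL(u))$ for $F\in\C[\zeta]$. Applying $\bC^{-1}$ as
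in \eqref{ta} gives $[a_j(u),X(F)]=-\delta_{ij}X(FL(u))$, first for these $F$
and then, by linearity, for all $F$. Exponentiating, we find
\[
A_j(u)^{-1}X(F)A_j(u)=X\Big(\Big(1+\frac{\hbar d_i}{u-\zeta}\Big)^{\delta_{ij}}F\Big).
\]
The cases $F=1$ and $F=\hbar d_i/(u-\zeta+\hbar d_i)$ give (2). The formula
also shows that conjugation by $A_j(u)^{\pm1}$ preserves
$N_i^+[\![u^{-1}]\!]$, which gives (3).
\end{proof}

\subsection{Hopf structure and the abelian $R$-matrix}
The Hopf structure on $Y^0$ is the one in which each $\xi_j(u)$ is grouplike.
Equivalently, the elements of $\V$ are primitive.

Let $4\kappa$ be the eigenvalue of the Casimir element on $\g$, for the form
$(\alpha_i,\alpha_j)=d_ia_{ij}$. The matrix
$\bK=(K_{jk})=(q^{2\kappa}-q^{-2\kappa})\bB^{-1}$ is regular at $q=1$. Set
\[
\mathcal B_j(v)=\hbar\sum_{r\ge0}t_{j,r}\frac{v^r}{r!},\qquad
\Omega(v)=\sum_{j,k\in\I}K_{jk}(e^{\hbar v/2})\,
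\mathcal B_j(v)\otimes\mathcal B_k(-v).
\]
The diagonal factor of the universal $R$-matrix is defined in \cite[\S6]{GTLW}
(see also \cite[\S2.4]{FWW}) as the unique solution
$\mathcal R^0(z)\in1+z^{-1}(Y^0\otimes Y^0)[\![z^{-1}]\!]$ of
\begin{equation}\label{R0}
\log\mathcal R^0(z+2\kappa\hbar)-\log\mathcal R^0(z)
=-\Omega(\partial_z)\,(z+\kappa\hbar)^{-2}.
\end{equation}

\subsection{Representation theory}
The following classification is used only for Theorem \ref{T:2}.

\begin{theorem}[\cite{Dr}]\label{T:Dr}
A finite-dimensional irreducible $Y$-module has a nonzero vector $v$ killed by
$N^+$, unique up to a scalar. There are monic polynomials $P_i(u)$ with
\[
\xi_i(u)v=\frac{P_i(u+\hbar d_i)}{P_i(u)}\,v\qquad(i\in\I).
\]
Every tuple $\uP$ of monic polynomials arises from exactly one such module
$L(\uP)$, up to isomorphism.
\end{theorem}

If $\lambda$ is the $\g$-weight of $v$, then every weight of $L(\uP)$ is at most
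$\lambda$, and the weight spaces $L(\uP)_{w\lambda}$, $w\in\Wg$, are lines.

\section{Braid group actions}

\subsection{Deformed reflections}
Let $\bE_i$ be the $i$-th diagonal matrix unit, and set
\[
\bS_i=1-\bE_i\bC\qquad\text{and}\qquad\bS_i^\vee=1-\bE_i\bC^\tr.
\]
These matrices have entries in $\Z[q^{\pm1}]$. A bar denotes the substitution
$q\mapsto q^{-1}$.

\begin{lemma}\label{L:S}
\leavevmode
\begin{enumerate}
\item $(\bS_i-1)(\bS_i+q_i^{-2})=0$ and $\bS_i^{-1}=\overline{\bS}_i$.
\item $\bB\bS_i=\bS_i^\tr\bB$ and $\bD\bS_i=\bS_i^\vee\bD$.
\item The $\bS_i$ satisfy the braid relations.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $M=\bE_i\bC$ satisfies $M^2=C_{ii}M=(1+q_i^{-2})M$ and
$\overline M=q_i^2M$, which gives (1). Part (2) follows from \eqref{B}, since
$\bD$ commutes with $\bE_i$.

For (3), let $i\neq j$. The space $\Q(q)^\I$ is the direct sum of the $(i,j)$
coordinate plane and the common kernel of rows $i$ and $j$ of $\bC$, because the
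corresponding principal minor equals $4-a_{ij}a_{ji}\ne0$ at $q=1$. Both
$\bS_i$ and $\bS_j$ are the identity on the kernel, and on the plane they are
\[
\begin{pmatrix}-q_i^{-2}&-C_{ij}\\0&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&0\\-C_{ji}&-q_j^{-2}\end{pmatrix}.
\]
If $a_{ij}=0$, these are diagonal. If $a_{ij}=a_{ji}=-1$, both triple products
are $-q_i^{-3}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Otherwise we may assume that $d_i=1$ and $d:=d_j=-a_{ij}\in\{2,3\}$. The two
products of the matrices then have determinant $q^{-2-2d}$ and trace
$q^{-1-d}[d]_q-q^{-2}-q^{-2d}$. The trace is $0$ for $d=2$ and $q^{-4}$ for
$d=3$. By Cayley--Hamilton, both products have square $-q^{-6}$ in the first
case and cube $-q^{-12}$ in the second.
\end{proof}

\subsection{Computing $\T_i$ on generators}
Write $\T_i'=\Pi^{op}\circ\tau_i|_{Y^0}$.

\begin{proposition}\label{P:key}
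The maps $\T_i$ and $\T_i'$ are algebra endomorphisms of $Y^0$, and
\begin{equation}\label{TA}
\T_i(A_j(u))=A_j(u)\,\xi_i(u)^{\delta_{ij}},\qquad
\T_i'(A_j(u))=A_j(u)\,\xi_i(u+\hbar d_i)^{\delta_{ij}}.
\end{equation}
Moreover, $\tau_i(y)-\T_i(y)\in YN_i^+$ for all $y\in Y^0$.
\end{proposition}

\begin{proof}
Let $y$ be a vector of weight zero in an integrable $\mathfrak{sl}_2$-module,
with $e^2y=0$. Then $y$ lies in a sum of irreducible modules of dimensions $1$
and $3$. On their zero weight spaces, $\tau=\exp(e)\exp(-f)\exp(e)$ acts by $1$
and $-1$, while $fe$ acts by $0$ and $2$. Hence $\tau y=y-fey$.

By Lemma \ref{L:comm}, $[e_i,A_j(u)]=0$ for $j\ne i$, and
\[
[e_i,[e_i,A_i(u)]]=[e_i,A_i(u)x(u)]=A_i(u)x(u)^2-A_i(u)x(u)^2=0.
\]
Therefore $\tau_i(A_j(u))=A_j(u)+[[e_i,A_j(u)],f_i]$ for all $j$. For $j\ne i$
this is $A_j(u)$. For $j=i$, the two expressions for $[e_i,A_i(u)]$ in Lemma
\ref{L:comm} give
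\begin{align*}
\tau_i(A_i(u))&=A_i(u)\,\xi_i(u)+[A_i(u),f_i]\,x(u)\\
&=\xi_i(u+\hbar d_i)A_i(u)+x(u+\hbar d_i)\,[A_i(u),f_i].
\end{align*}
By Lemma \ref{L:comm}(3), $Y^0\oplus YN_i^+$ is a subalgebra of $Y$ in which
$YN_i^+$ is an ideal, so $\Pi$ is multiplicative on it. The first line above
shows that this subalgebra contains $\tau_i(Y^0)$, and all the assertions about
$\T_i$ follow. For $\T_i'$, use $Y^0\oplus N_i^+Y$, the projection $\Pi^{op}$
and the second line.
\end{proof}

\subsection{Braid and Hecke relations}
\begin{proof}[Proof of Theorem \ref{T:1}, Parts (1)--(3)]
Take logarithms in \eqref{TA} and apply \eqref{ta}. We obtain
\[
\T_i(t_j(u))=t_j(u)-C_{ij}\,t_i(u),\qquad
\T_i'(t_j(u))=t_j(u)-q_i^2C_{ij}\,t_i(u).
\]
By \eqref{C}, the exponential of the first formula is Part (2). In terms of the
row vector $\mathbf t=(t_j(u))_{j\in\I}$, we have
\begin{equation}\label{Tt}
\T_i(\mathbf t)=\mathbf t\,\bS_i,\qquad
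\T_i'(\mathbf t)=\mathbf t\,\overline{\bS}_i,\qquad
\z(\mathbf t)=\mathbf t\,q.
\end{equation}
The operators on the left act on coefficients, so they commute with shifts of
$u$. Hence every relation among $\bS_i,\overline{\bS}_i,q$ holds among
$\T_i,\T_i',\z$ on $\V$.

By Lemma \ref{L:S}, the $\T_i$ thus satisfy the braid relations on $\V$ and
have inverses $\T_i'$ there. The same holds on $Y^0$, which $\V$ generates.
An algebra automorphism preserving a space of primitive generators is a Hopf
automorphism, so Part (1) follows. In Part (3), the quadratic relation is Lemma
\ref{L:S}(1) multiplied by $q_i^2$. The factors $\z^{d_i}$ do not affect the
braid relations, since $d_i=d_j$ whenever the relation has odd length.
\end{proof}

\subsection{The abelian $R$-matrix}
\begin{proof}[Proof of Theorem \ref{T:1}, Part (4)]
The substitution $u^{-r-1}\mapsto v^r/r!$ takes $t_j(u)$ to $\mathcal B_j(v)$
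and turns $\partial_u$ into multiplication by $-v$. Set $q=e^{\hbar v/2}$. By
\eqref{Tt}, $\T_i$ then multiplies the row vector $(\mathcal B_j(v))_j$ by
$\overline{\bS}_i$, and the row vector $(\mathcal B_j(-v))_j$ by $\bS_i$.
Applying $\T_i\otimes\T_i$ to $\Omega(v)$ therefore replaces $\bK$ by
\[
\overline{\bS}_i\,\bK\,\bS_i^\tr=\overline{\bS}_i\,\bS_i\,\bK=\bK,
\]
where we used Lemma \ref{L:S}(2) and then (1). So $\Omega(v)$ is fixed, and
$(\T_i\otimes\T_i)(\mathcal R^0(z))$ solves \eqref{R0}. By uniqueness it equals
$\mathcal R^0(z)$.
\end{proof}

\section{The dual braid group action and weights}

\subsection{The action on Laurent series}
The group $G=\C(\!(u^{-1})\!)^\times$ is a $\Z[q^{\pm1}]$-module, which we write
exponentially: $\mu^q(u)=\mu(u+\hbar/2)$. Matrices over $\Z[q^{\pm1}]$ then act
on $G^\I$ on the right, by $(\mu^M)_j=\prod_k\mu_k^{M_{kj}}$. We identify a
character $\chi$ of $Y^0$ with the tuple $(\chi(\xi_j(u)))_j$, so that
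\[
\Hom_{Alg}(Y^0,\C)=(1+u^{-1}\C[\![u^{-1}]\!])^\I\subset G^\I.
\]
In this notation, the map in Theorem \ref{T:1}(5) is $\mu\mapsto\mu^\bD$, and
\eqref{Tt} gives $\chi\circ\T_i=\chi^{\bS_i}$.

\begin{proof}[Proof of Theorem \ref{T:1}, Part (5)]
Define $\T_i^\vee(\mu)=\mu^{\bS_i^\vee}$. By Lemma \ref{L:S}, the matrices
$\bS_i^\vee=\bD\bS_i\bD^{-1}$ are invertible over $\Z[q^{\pm1}]$ and satisfy the
braid relations. These relations are unchanged by reversing words, so the
$\T_i^\vee$ define an action of $\Bg$ by group automorphisms. The identity
$\bS_i^\vee\bD=\bD\bS_i$ says that
\begin{equation}\label{inter}
\T_i^\vee(\mu)^\bD=\mu^\bD\circ\T_i.
\end{equation}
Finally, \eqref{C} gives
\begin{equation}\label{Tan}
\T_i^\vee(\mu)_j=\mu_j(u)\prod_{k=0}^{|a_{ji}|-1}
\mu_i\Big(u-\tfrac{\hbar d_j}{2}(|a_{ji}|-2k)\Big)^{(-1)^{\delta_{ij}}}.
\end{equation}
This preserves $(\C(u)^\times)^\I$, and it is the formula of
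\cite[Prop.~3.1]{Tan}, where $\hbar=1$.
\end{proof}

\begin{remark}\label{R:monic}
Call a series in $G$ \emph{monic} if its leading coefficient is $1$. A series
fixed by a nonzero shift is constant, as one sees from its highest nonconstant
term. Hence a monic $\mu(u)$ is determined by $\mu(u+\hbar d_i)/\mu(u)$.

By \eqref{Tan}, $\T_i^\vee$ preserves monic tuples, so it is characterized on
them by \eqref{inter}. On constant tuples it is the reflection
$\mu_j\mapsto\mu_j\mu_i^{-a_{ji}}$. These two properties are the definition of
the action in \cite[\S4.2]{FWW}, so the two actions agree.
\end{remark}

\subsection{Weights of extremal vectors}\label{ss:ext}
Let $V=L(\uP)$, with highest $\g$-weight $\lambda$. For $w\in\Wg$, let $\chi_w$
be the character by which $Y^0$ acts on the line $V_{w\lambda}$. Thus
$\chi_1=\uP^\bD$.

\begin{proposition}\label{P:ext}
For every $w\in\Wg$ we have $\chi_w=\T^\vee_w(\uP)^\bD$. If
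$\ell(s_iw)>\ell(w)$, then $\chi_{s_iw}=\chi_w\circ\T_i$, and
$\T_w^\vee(\uP)_i$ is a monic polynomial.
\end{proposition}

\begin{proof}
Suppose that $\ell(s_iw)>\ell(w)$, and let $0\neq v\in V_{w\lambda}$. The root
$w^{-1}\alpha_i$ is positive, so $w\lambda+\alpha_i=w(\lambda+w^{-1}\alpha_i)$
is not a weight of $V$. Hence $N_i^+v=0$. The operator
$n=\exp(e_i)\exp(-f_i)\exp(e_i)$ on $V$ implements $\tau_i$ by conjugation, and
$n^{-1}v\in V_{s_iw\lambda}$. For $y\in Y^0$, the last assertion of Proposition
\ref{P:key} gives
\[
\chi_{s_iw}(y)\,v=nyn^{-1}v=\tau_i(y)v=\T_i(y)v.
\]
So $\chi_{s_iw}=\chi_w\circ\T_i$. The formula for $\chi_w$ follows from
\eqref{inter} by induction on length.

The assignment $\xi_r\mapsto d_i^{-1}\xi_{i,r}$,
$x_r^\pm\mapsto d_i^{-1/2}x^\pm_{i,r}$ defines a homomorphism
$Y_{\hbar d_i}(\mathfrak{sl}_2)\to Y$ taking $\xi(u)$ to $\xi_i(u)$. Apply
Theorem \ref{T:Dr} to an irreducible quotient of the
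$Y_{\hbar d_i}(\mathfrak{sl}_2)$-module generated by $v$. It gives a monic
polynomial $R$ with $\chi_w(\xi_i(u))=R(u+\hbar d_i)/R(u)$. By Remark
\ref{R:monic}, $\T_w^\vee(\uP)_i=R$.
\end{proof}

\section{Baxter polynomials and cyclicity}\label{S:Baxter}

\subsection{Baxter polynomials and poles}
Keep $V=L(\uP)$. The specialized Baxter polynomial $\mathcal Q^w_{i,\uP}(u)$ is
the eigenvalue on $V_{w\lambda}$ of the $i$-th normalized transfer operator of
\cite[\S4]{GW}. It is the unique monic solution of
\begin{equation}\label{Baxter}
\frac{\mathcal Q^w_{i,\uP}(u+\hbar d_i)}{\mathcal Q^w_{i,\uP}(u)}
=\frac{\chi_w(A_i(u))}{\chi_1(A_i(u))},
\end{equation}
and this equation serves as its definition in \cite[\S\S5.1, 5.3]{FWW}.

\begin{proof}[Proof of the factorization in Theorem \ref{T:2}]
With the notation \eqref{wr}, we have $w_{r-1}=s_{j_r}w_r$ and
$\ell(w_{r-1})>\ell(w_r)$. By Proposition \ref{P:ext}, the factors in the
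theorem are monic polynomials. The same proposition and \eqref{TA} give
\[
\frac{\chi_{w_{r-1}}(A_i(u))}{\chi_{w_r}(A_i(u))}
=\chi_{w_r}(\xi_i(u))^{\delta_{i,j_r}}
=\left(\frac{\T^\vee_{w_r}(\uP)_i(u+\hbar d_i)}
{\T^\vee_{w_r}(\uP)_i(u)}\right)^{\delta_{i,j_r}}.
\]
Multiplying over $1\le r\le p$ shows that
$\prod_{r:\,j_r=i}\T^\vee_{w_r}(\uP)_i$ solves \eqref{Baxter}.
\end{proof}

\subsection{Cyclicity criteria for tensor products}
Let $\sigma_i(V)$ be the set of poles of the rational functions by which
$\xi_i(u)$ and $\sum_{r}x^\pm_{i,r}u^{-r-1}$ act on $V$, and let $\mathsf Z(R)$
denote the set of roots of a polynomial $R$. As in \cite{FWW}, the last step
uses \cite[Thm.~4.4]{GW}, which states that
\begin{equation}\label{poles}
\sigma_i(V)=\mathsf Z\big(\mathcal Q^{w_\circ}_{i,\uP}(u)\big).
\end{equation}

\begin{corollary}
Fix a reduced expression $w_\circ=s_{j_1}\cdots s_{j_p}$. For tuples $\uP$ and
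$\underline Q$ of monic polynomials, the following are equivalent:
\begin{enumerate}
\item $\mathsf Z(Q_i(u+\hbar d_i))\cap\sigma_i(L(\uP))=\emptyset$ for all
$i\in\I$.
\item $\mathsf Z(Q_{j_r}(u+\hbar d_{j_r}))\cap
\mathsf Z(\T^\vee_{w_r}(\uP)_{j_r})=\emptyset$ for all $1\le r\le p$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{poles} and the factorization just proved, $\sigma_i(L(\uP))$ is the
union of the sets $\mathsf Z(\T^\vee_{w_r}(\uP)_i)$ over all $r$ with $j_r=i$.
\end{proof}

Conditions (1) and (2) are the cyclicity criteria for
$L(\uP)\otimes L(\underline Q)$ of \cite[Thm.~7.2]{GW} and
\cite[Thm.~4.8]{Tan}, respectively. This completes the proof of Theorem
\ref{T:2}.

\end{document}
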